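\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\BID}{\ensuremath{\mathrm{BI_D}}}
\newcommand{\BIM}{\ensuremath{\mathrm{BI_M}}}
\newcommand{\nil}{\langle\rangle}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:}}{\hfill\rule{1mm}{3mm}\par\medskip}

\begin{document}

\title{On the Failure of Continuous Choice under Brouwer's Continuity Principle, and an Application to Uniform Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Brouwer's continuity principle WC-N does not imply continuous choice, even over IZF with Dependent Choice, Markov's Principle and decidable bar induction. All of these together do not prove that every real function on $[0,1]$ is uniformly continuous, or even bounded. Four sheaf models determine all implications among the usual fan theorems and bar inductions over this theory, and settle a conjecture of Kawai. They also show that Lindel\"of's theorem, which is true in classical, intuitionistic and recursive mathematics, does not follow from BD.
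\\ {\bf keywords:} bar induction, BD, BD-$\N$, continuous choice, fan theorem, Lindel\"of's theorem, sheaf models
\\ {\bf AMS 2020 MSC:} 03F55, 03F60, 03E70, 03G30
\end{abstract}

\section{Introduction}

Brouwer's best-known intuitionistic theorem is that every function from $[0,1]$ to $\R$ is uniformly continuous \cite{Br}. Much of the foundational study of constructive analysis has consisted of taking that theorem apart. Ishihara \cite{I92} found that the step from sequential to pointwise continuity is governed by the boundedness principles BD and BD-$\N$. Lubarsky \cite{L} gave topological models in which they fail, in the case of BD-$\N$ even under Dependent Choice (DC). Our subject is the next step. Suppose that continuity at every point is granted, in its strongest form. Can this local information be collected into a single object, to which Brouwer's bar theorem could then be applied?

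Here are the principles involved. Let $\Lambda$ be $2$ or $\N$. A {\bf node} is a finite sequence $u\in\Lambda^*$, and $[u]$ is the set of infinite sequences extending it. The first $n$ terms of $\alpha$ form the node $\bar\alpha n$. A set of nodes is a {\bf bar} if it contains an initial segment of every $\alpha\in\Lambda^\N$, and is {\bf monotone} if it is closed under extension. A {\bf c-bar} is a bar of the form $\{u\mid\forall v\ \delta(u*v)=\delta(u)\}$, where $\delta:\Lambda^*\to\N$. A set is {\bf countable} if it is the range of a sequence.

A predicate $Q$ on $\N^*$ is {\bf inductive} if $\forall n\,Q(u*n)$ always implies $Q(u)$. Bar induction says that an inductive predicate which holds on a bar holds of $\nil$. It is called \BID, c-BI or \BIM\ when the bar is required to be decidable, a c-bar or monotone, respectively. FAN says that every bar in $2^*$ is uniform, meaning that for some $m$ every sequence meets it by length $m$. Its restriction to c-bars is c-FAN. Its restriction to decidable bars follows from \BID.

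The continuity principles share the hypothesis $\forall\alpha\in\N^\N\,\exists n\,\phi(\alpha,n)$. Brouwer's continuity principle {\bf WC-N} concludes that every $\alpha$ has a neighborhood on which a single $n$ works. Continuous choice {\bf C-N} concludes that $n$ is given by a neighborhood function. This is a $\gamma:\N^*\to\N$ which is positive on a bar and constant above any node where it is positive, with $\phi(\alpha,\gamma(u)-1)$ whenever $\gamma(u)>0$ and $\alpha\in[u]$. We will also use the extension of WC-N to all complete metric spaces, separable or not:
\begin{quote}
{\bf WC:} If $(M,\rho)$ is a complete metric space and $\forall z\in M\,\exists n\,\phi(z,n)$, then for each $p\in M$ there are $m,n$ such that $\phi(z,n)$ holds whenever $\rho(z,p)<2^{-m}$.
\end{quote}

It has been known since Kleene and Vesley \cite{KV} and Howard and Kreisel \cite{HK} that C-N + \BID\ is equivalent to WC-N + \BIM\ (see also \cite{TvD}). So either of the two basic axioms of intuitionistic analysis may be taken in its weak form, provided the other is taken in its strong form. That leaves the question whether both may be taken weak. In particular, Kawai \cite[\S8]{K} conjectured that WC-N does not imply C-N, and that neither implication in \BIM\ $\Rightarrow$ c-BI $\Rightarrow$ \BID\ reverses.

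We build four models of
\[
{\sf W}\ :=\ \mathrm{IZF+DC+MP+WC}+\BID,
\]
where MP is Markov's Principle. They behave as follows, with ``false'' meaning that the negation holds.
\begin{center}
\begin{tabular}{l|cccc}
 & c-FAN & FAN & c-BI & \BIM, C-N\\ \hline
$\M^c_2$ & false & false & false & false\\
$\M^c_\N$ & true & true & false & false\\
$\M^\pm_2$ & true & false & true & false\\
$\M^\pm_\N$ & true & true & true & false
\end{tabular}
\end{center}
It is known that \BIM\ implies FAN and c-BI, and that each of those implies c-FAN \cite{K,TvD}. By the table, no other implication among these principles is provable in $\sf W$, even allowing conjunctions as hypotheses. In the first model Brouwer's uniform continuity theorem is false.

What fails in each case is Lindel\"of's theorem:
\begin{quote}
{\bf L$_\Lambda$:} Every bar in $\Lambda^*$ contains a countable bar.
\end{quote}
This is trivial classically and follows from C-N. It also follows from the Extended Church's Thesis \cite{I93}. So, like BD-$\N$, it is common to the three main schools. We will see that it does not follow from the principles of that kind listed in \cite{L}, and that it does not imply BD-$\N$.

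Its validity in all three schools helps to explain why the familiar models are of no use here. Function realizability, and sheaves over Baire space with the open cover topology, validate WC-N by validating C-N. Kripke's Schema with countable choice makes every inhabited set of nodes countable, and so gives L$_\N$ outright. There are earlier separations of decidable from arbitrary bars, by Fourman and Hyland \cite{FH}, and of the various fan theorems over IZF, by Lubarsky and Diener \cite{LD}, but those results do not provide continuity or choice. Continuity is also known to be compatible with the failure of the fan theorem \cite{KV,S}, but the point here is to keep \BID. Relations among continuity schemata are the subject of a note by Krol' \cite{Kr}, which we have not seen.

Several ingredients of the construction are borrowed. Forcing over a category of spaces to get continuity principles goes back to Fourman \cite{F84} and to van der Hoeven and Moerdijk \cite{HM}. Closing the covers under limits of towers is the mechanism behind the replete toposes of Bhatt and Scholze \cite{BS}; it does for DC what fusion does in \cite{L}. The proof of \BID\ adapts an argument from \cite{FH}. The use of a Cauchy sequence in the proof of WC is in the spirit of Ishihara's tricks \cite{I91}. Lemma \ref{thin} follows the second player's strategy in the point-open game \cite{G} and its analogue for compact sets. What is new is a class of covers with which all of these work together.

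The meta-theory is ZFC. Arguments about conditions and covers use classical logic and choice freely. Arguments inside the models are constructive.

\section{Sheaf models}

We want a bar about which the only way to learn anything is to ask. One presents a sequence, and is told an initial segment of it which lies in the bar. DC lets us ask infinitely many questions, but if the answers are long enough they will not add up to a bar. On the other hand, an answer for one sequence is also an answer for all nearby sequences, and a natural number can depend on only finitely many answers. That will give continuity.

\subsection{Conditions and covers}

A {\bf space} will be a zero-dimensional Polish space, that is, a homeomorphic copy of a closed subset of $\N^\N$. Spaces are closed under open and closed subspaces and under countable sums and products. Hence they are closed under fiber products and under limits of towers $Y_0\leftarrow Y_1\leftarrow\cdots$. Any family of open sets whose union is the whole space is refined by a countable partition into clopen sets.

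\begin{definition}
A {\bf pattern} consists of $\Lambda\in\{2,\N\}$, a space $S$ with a point $\infty$, a countable set $I$, and for each $i\in I$ a node $u_i\in\Lambda^*$ and a closed set $F_i\subseteq S$ containing $\infty$. For $J\subseteq I$ put $[J]=\bigcup_{i\in J}[u_i]$ and $F_J=\bigcap_{i\in J}F_i$. We require:
\begin{itemize}
\item[(P1)] Every node is $u_i$ for some $i$.
\item[(P2)] For each $s\in S$, the set $\{u_i\mid s\in F_i\}$ is a bar.
\item[(P3)] If $U$ is a neighborhood of $\infty$, $J$ is finite, and $U\cap F_J\subseteq F_i$, then $[u_i]\subseteq[J]$.
\end{itemize}
\end{definition}

So the points of $S$ are codes for bars. Examples will be given in Section 3. For now fix any pattern. Let $K$ be a single point if $\Lambda=2$, and let $K=2^\N$ if $\Lambda=\N$.

A {\bf condition} is a space $X$ together with a non-empty countable set $D_X$ of continuous maps $X\to S$, called its {\bf designated} maps. An {\bf arrow} $f:Y\to X$ is a continuous map such that $d\circ f\in D_Y$ for all $d\in D_X$.

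Any space $Y$ with a continuous map $\pi$ to a condition $X$ has an {\bf induced} structure, $D_Y=\{d\circ\pi\mid d\in D_X\}$. A continuous map $g$ into such a $Y$ is an arrow iff $\pi\circ g$ is. Subspaces of $X$, the product $X\times K$, and the domains of covers of $X$ always carry the induced structure.

Let $d\in D_X$, and let $a:X\times K\to\Lambda^\N$ be continuous. For finite $J\subseteq I$ let
\[
X_J=\{x\mid a(x,k)\in[J]\text{ for all }k\in K\}\ \cap\ d^{-1}F_J .
\]
The first of these two sets is clopen, because $[J]$ is clopen and $K$ is compact. The {\bf basic cover} given by $d$ and $a$ is the map $\coprod_J X_J\to X$ which is the inclusion on each summand. Think of $a$ as a question about the bar coded by $d$, and of $J$ as the answer.

\begin{definition}
The {\bf covers} are generated by these rules.
\begin{enumerate}
\item Homeomorphisms and basic covers are covers.
\item If $(X_n)$ is a countable clopen partition of $X$ and each $Y_n\to X_n$ is a cover, then so is the sum $\coprod_nY_n\to X$.
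\item A composite of covers is a cover. If $X=Y_0\leftarrow Y_1\leftarrow\cdots$ is a tower of covers, then $\lim_kY_k\to X$ is a cover.
\end{enumerate}
\end{definition}

In inductions on covers, a composite can be treated as a tower which is eventually the identity. We will not mention the trivial case of a homeomorphism.

\begin{lemma}\label{pull}
Covers are onto. If $Y\to X$ is a cover and $f:X'\to X$ is an arrow, then $X'\times_XY\to X'$ is a cover.
\end{lemma}

\begin{proof}
Consider the basic cover given by $d$ and $a$, and let $x\in X$. By (P2), the compact set $a(\{x\}\times K)$ is contained in the union of finitely many $[u_i]$ with $d(x)\in F_i$. So $x$ is in some $X_J$. The pullback of this cover along $f$ is the basic cover given by $d\circ f$ and $a\circ(f\times{\rm id})$. Sums and limits of towers preserve surjectivity and commute with pullback, so induction finishes the proof.
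\end{proof}

Say that a sieve $R$ on $X$ is covering if there is a cover $\pi:Y\to X$ such that $Y$ is a union of open sets $V$ with $\pi{\restriction}V\in R$. This is a Grothendieck topology. Stability is Lemma \ref{pull}. For transitivity, refine the $V$'s to a clopen partition, take a cover of each piece, and use rules 2 and 3.

The category of conditions is essentially small, so its sheaves form a Grothendieck topos. By Fourman \cite{F80}, the cumulative hierarchy of any Grothendieck topos is a model of IZF. Call this model $\M$. A {\bf name} over $X$ is a section over $X$ of some level of the hierarchy. Names restrict along arrows, and we usually suppress the restriction. The usual clauses of sheaf forcing \cite[VI.7]{MM} take the following form.
\begin{itemize}
\item Forcing is preserved along arrows. If $\phi$ is forced by a cover of $X$, or by open sets with union $X$, then $X\Vdash\phi$. A condition forces $\bot$ iff it is empty.
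\item $X\Vdash\forall x(\phi(x)\to\psi(x))$ iff, for every arrow $Y\to X$ and name $\tau$ over $Y$, $Y\Vdash\phi(\tau)$ implies $Y\Vdash\psi(\tau)$. Also, $X\Vdash\forall n\in\N\,\phi(n)$ iff $X\Vdash\phi(n)$ for each $n$.
\item Names over the pieces of a clopen partition can be amalgamated. A sequence of names over $X$ yields a name for a sequence. If $X\Vdash\exists!x\,\phi(x)$, then there is a witnessing name over $X$ itself.
\item $X\Vdash\exists x\,\phi(x)$ iff some cover of $X$ forces $\phi(\tau)$ for some name $\tau$. Also, $X\Vdash\exists n\in\N\,\phi(n)$ iff some cover of $X$ is partitioned into clopen sets $V_n$ with $V_n\Vdash\phi(n)$.
\end{itemize}

\subsection{Choice, bar induction and continuity}

\begin{theorem}\label{holds}
For every pattern, $\M$ satisfies DC, MP, \BID\ and WC.
\end{theorem}

The proof occupies the next six lemmas. Most of the work is for WC.

\begin{lemma}
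DC holds.
\end{lemma}

\begin{proof}
Suppose $X$ forces $\tau_0\in A$ and $\forall x\in A\,\exists y\in A\,\phi(x,y)$. Starting from $Y_0=X$, choose covers $Y_{k+1}\to Y_k$ and names $\tau_{k+1}$ with $Y_{k+1}\Vdash\tau_{k+1}\in A\wedge\phi(\tau_k,\tau_{k+1})$. The limit of this tower is a cover of $X$. Over it the $\tau_k$ form the required sequence.
\end{proof}

By amalgamation, a continuous map $a:X\to\N^\N$ yields a name for a sequence, whose $k$th term is forced to be $j$ by $\{x\mid a(x)(k)=j\}$. Call such a name {\bf continuous}. Its restriction along $f$ is given by $a\circ f$. The same goes for sequences of nodes or of members of $I$.

\begin{lemma}\label{read}
\begin{enumerate}
\item Every name over $X$ for a member of $\N^\N$ is equal to a continuous name over some cover of $X$.
\item A $\Sigma^0_1$ or $\Pi^0_1$ statement about continuous names is forced by $X$ iff it is true at each point of $X$.
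\item The same holds for statements $\forall\alpha\in\Lambda^\N\,\psi(\alpha)$ and $\forall\alpha\in\N^\N\,\psi(\alpha)$, where $\psi$ is $\Sigma^0_1$ in $\alpha$ and continuous names.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build a tower of covers whose $(k+1)$st stage is partitioned into clopen sets deciding the $k$th term, and take the limit.

(2) Each instance of the decidable matrix is true on a clopen set. That set forces the instance, and its complement forces the negation. This settles the $\Pi^0_1$ case. If a $\Sigma^0_1$ statement is true everywhere, then $X$ is a union of open sets forcing it. If it is false at $x$, then the non-empty condition $\{x\}$ forces its negation.

(3) If the statement is forced, apply (2) to the constant names for ground model sequences. If it is true at each point, then it remains so after any arrow. By (1) we need only check continuous names $\alpha$, and (2) does that.
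\end{proof}

\begin{lemma}
MP holds.
\end{lemma}

\begin{proof}
Suppose $X\Vdash\neg\forall k\,\alpha(k)=0$. We may assume $\alpha$ is continuous. No point $\{x\}$ forces $\forall k\,\alpha(k)=0$, so $\alpha$ has a non-zero term at every point. Hence $X\Vdash\exists k\,\alpha(k)\ne0$.
\end{proof}

\begin{lemma}
\BID\ holds.
\end{lemma}

\begin{proof}
It suffices to treat decidable bars which are also monotone. Indeed, a decidable $B$ can be replaced by its closure under extension, and $Q(u)$ by ``$Q(u)$, or a proper initial segment of $u$ is in $B$.'' The new predicate is inductive because $B$ is decidable.

So let $X$ force that $B$ is a decidable monotone bar, and that $Q$ is inductive and holds on $B$. Passing to a cover, assume that the characteristic function of $B$ is continuous. By Lemma \ref{read}, its value $B_x$ at each point $x$ is a bar. Regard $X$ as a closed subset of $\N^\N$, and put $X_w=X\cap[w]$.

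Suppose $X\nVdash Q(\nil)$. Whenever $X_w\nVdash Q(u)$, inductiveness gives an $n$ with $X_w\nVdash Q(u*n)$, and then there is a $j$ with $X_{w*j}\nVdash Q(u*n)$. So there are $x,\alpha\in\N^\N$ such that $X_{\bar xl}\nVdash Q(\bar\alpha l)$ for all $l$. These conditions are non-empty, so $x\in X$. Choose $k$ with $\bar\alpha k\in B_x$. For large $l\geq k$, continuity gives $X_{\bar xl}\Vdash\bar\alpha k\in B$. By monotonicity $X_{\bar xl}\Vdash Q(\bar\alpha l)$, a contradiction.
\end{proof}

For WC we need to know that, locally, a cover commits us to only finitely many answers. A {\bf constraint} in $X$ is a finite intersection of sets $d^{-1}F_i$ with $d\in D_X$. A {\bf patch} is the intersection of a constraint with an open set. Notice that $X$ has only countably many constraints.

\begin{lemma}\label{patch}
Let $\pi:Y\to X$ be a cover. Then $Y$ has a base of open sets $V$ such that $\pi(V)$ is a patch and $\pi:V\to\pi(V)$ is a cover.
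\end{lemma}

\begin{proof}
Use induction on $\pi$. In a basic cover, every open subset of a summand maps homeomorphically onto a patch. Sums are immediate.

Consider a composite of $\sigma:Z\to Y$ and $\pi:Y\to X$, both having the property. Inside any neighborhood of $z\in Z$ there is an open $V_1\ni z$ which covers a patch of $Y$. Since $Y$ has the induced structure, this patch is $U_1\cap\pi^{-1}C$, with $U_1$ open and $C$ a constraint in $X$. Choose an open $U_2$ with $\sigma(z)\in U_2\subseteq U_1$ which covers a patch $P$ of $X$. Both maps in
\[
V_1\cap\sigma^{-1}U_2\ \longrightarrow\ U_2\cap\pi^{-1}C\ \longrightarrow\ P\cap C
\]
are pullbacks of covers. So the neighborhood $V_1\cap\sigma^{-1}U_2$ of $z$ covers the patch $P\cap C$.

Finally, let $Y$ be the limit of a tower $(Y_k)$. By the previous case, each $Y_k$ has a base of open sets which cover patches of $X$. Their preimages form a base for $Y$. Each of these preimages covers the set it came from, because $Y\to Y_k$ is a cover.
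\end{proof}

\begin{lemma}
WC holds.
\end{lemma}

\begin{proof}
Let $X$ force that $(M,\rho)$ is a complete metric space, that $p\in M$, and that $\forall z\in M\,\exists n\,\phi(z,n)$. Write
\[
\psi(m,n)\ :\equiv\ \forall z\in M\,(\rho(z,p)<2^{-m}\to\phi(z,n)).
\]
We must show $X\Vdash\exists m,n\,\psi(m,n)$. The plan is to put all possible obstructions into one condition.

Fix a countable base for $X$. Call $(P,n)$ {\bf bad} if $P$ is the intersection of a basic open set with a constraint, and $P\nVdash\psi(m,n)$ for every $m$. If there are no bad pairs, then each basic open set forces some $\psi(m,0)$, and we are done. Otherwise list the bad pairs as $(P_k,n_k)$, each one infinitely often. Since $P_k\nVdash\psi(k,n_k)$, there are an arrow $f_k:Y_k\to P_k$ and a name $q_k$ with
\[
Y_k\Vdash q_k\in M\wedge\rho(q_k,p)<2^{-k},\qquad Y_k\nVdash\phi(q_k,n_k).
\]

Let $Z$ be the disjoint union of the sets $X,Y_0,Y_1,\dots$. Let $r:Z\to X$ be the identity on $X$ and $f_k$ on $Y_k$. Give $Z$ the topology whose basic open sets are the open subsets of the $Y_k$'s and the sets
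\[
r^{-1}U\setminus(Y_0\cup\dots\cup Y_{m-1}),\qquad U\text{ open in }X,\ m\in\N.
\]
Then $Z$ is a space, since it is the limit of the finite sums $X\sqcup Y_0\sqcup\dots\sqcup Y_{m-1}$ under the maps sending the last summand into $X$ by $r$. Each $Y_k$ is clopen in $Z$, and $X$ is closed.

Fix $d_0\in D_X$. Designate on $Z$ all the maps $d\circ r$ with $d\in D_X$. For each $k$ and $e\in D_{Y_k}$, also designate the map which is $e$ on $Y_k$ and $d_0\circ r$ elsewhere. Then $r$ is an arrow, and the structures which $Z$ induces on $X$ and on the $Y_k$'s are the ones they already had. Restrict $M$, $\rho$, $p$ and the parameters of $\phi$ along $r$.

Let $c_m$ be the name over $Z$ which is $q_k$ on $Y_k$ for $k<m$, and $p$ on the remaining clopen set. Then $Z\Vdash\rho(c_m,c_{m+1})\leq2^{-m}$. By completeness there is a name $q$ over $Z$ for $\lim_mc_m$. We have $X\Vdash q=p$ and $Y_k\Vdash q=q_k$.

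Since $Z\Vdash\exists n\,\phi(q,n)$, there is a cover $\pi:W\to Z$ such that $W$ is a union of open sets each forcing some $\phi(q,n)$. Let $w\in\pi^{-1}X$. By Lemma \ref{patch}, $w$ has an open neighborhood $V$ which forces some $\phi(q,n)$ and covers a patch
\[
\pi(V)=O\cap e_1^{-1}F_{i_1}\cap\dots\cap e_t^{-1}F_{i_t}
\]
of $Z$. It follows that $\pi(V)\Vdash\phi(q,n)$.

Outside at most one $Y_k$, each $e_j$ agrees with $d_j\circ r$ for some $d_j\in D_X$. Put $C=\bigcap_jd_j^{-1}F_{i_j}$. Since $O$ is a neighborhood of $\pi(w)\in X$, there are a basic open $U\ni\pi(w)$ and an $m$ such that, with $P=U\cap C$,
\[
\pi(V)\cap X\subseteq C\qquad\text{and}\qquad Y_k\cap r^{-1}P\subseteq\pi(V)\ \text{ for all }k\geq m.
\]
If $(P,n)$ were bad, it would be $(P_k,n_k)$ for some $k\geq m$. Then all of $Y_k$ would lie in $\pi(V)$, and so $Y_k\Vdash\phi(q_k,n_k)$, contrary to its choice. Hence $P\Vdash\psi(m',n)$ for some $m'$.

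The set $V\cap\pi^{-1}U$ is an open neighborhood of $w$ in $\pi^{-1}X$, and it maps into $P$. So it too forces $\psi(m',n)$. As $w$ was arbitrary, $\pi^{-1}X\Vdash\exists m,n\,\psi(m,n)$. By Lemma \ref{pull}, $\pi^{-1}X$ is a cover of $X$, so $X$ forces the same.
\end{proof}

Theorem \ref{holds} is now proved.

\subsection{The generic bar}

Consider a condition whose space is $S$, and whose designated maps are the identity and possibly some constant maps. Choose continuous $\chi_i:S\to2^\N$ such that $\chi_i(s)$ is the zero sequence iff $s\in F_i$. Let $\theta_i$ be the $\Pi^0_1$ statement that the sequence named by $\chi_i$ is zero. For an arrow $f:Y\to S$, Lemma \ref{read} gives
\[
Y\Vdash\theta_i\quad\text{iff}\quad f(Y)\subseteq F_i.
\]
The {\bf generic bar} is $G=\{u_i\mid i\in I\wedge\theta_i\}$.

\begin{theorem}\label{fails}
$S$ forces that $G$ is a bar, and does not force that $G$ contains a countable bar.
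\end{theorem}

The first assertion was built into the basic covers. Let $\alpha$ name a member of $\Lambda^\N$ over $f:X\to S$. We may assume $\alpha$ is continuous. Since the identity is designated, $f\in D_X$. Take the basic cover given by $f$ and $a(x,k)=\alpha(x)$. The summand $X_J$ forces $\alpha\in[J]$, and forces $\theta_i$ for all $i\in J$. So it forces that $\alpha$ meets $G$.

For the second assertion, we show that in every cover there is a point at which the answers are sparse. Let $L\subseteq\N$. Call $H\subseteq I$ {\bf $L$-thin} if the nodes $u_i$ with $i\in H$ all have lengths in $L$, and fewer than $|\Lambda|$ of them have any one length. That means at most one when $\Lambda=2$, and finitely many when $\Lambda=\N$.

\begin{lemma}\label{thin}
Suppose $D_X$ consists of a map $s$ and possibly some constant maps. Let $\pi:Y\to X$ be a cover, let $s(x)=\infty$, and let $L$ be infinite. Then there are $y\in\pi^{-1}(x)$ and an $L$-thin $H$ with this property: for each neighborhood $V$ of $y$, there are a neighborhood $U$ of $x$ and a finite $J\subseteq H$ such that
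\[
U\cap s^{-1}F_J\subseteq\pi(V).
\]
\end{lemma}

\begin{proof}
The hypothesis on $D_X$ passes to induced structures, so we can use induction on $\pi$.

If $\pi$ is a basic cover given by a constant map, then every $X_J$ is open in $X$. Take any $y$ over $x$, and $H=\emptyset$.

If $\pi$ is the basic cover given by $s$ and $a$, choose $l\in L$. By the choice of $K$, the sequences $a(x,k)$ have fewer than $|\Lambda|$ initial segments of length $l$. Using (P1), let $H$ contain one index for each of them. Since $s(x)=\infty\in F_H$, we have $x\in X_H$. Let $y$ be the copy of $x$ in that summand. This works because $X_H$ is the intersection of $s^{-1}F_H$ with a clopen set.

For a sum, apply the inductive hypothesis to the piece containing $x$.

For a tower $X=Y_0\leftarrow Y_1\leftarrow\cdots$, let $s_k:Y_k\to S$ be induced by $s$, and split $L$ into disjoint infinite sets $L_k$. Starting from $y_0=x$, use the inductive hypothesis to get $y_{k+1}$ over $y_k$ and an $L_k$-thin $H_k$. Let $y=(y_k)_k$ and $H=\bigcup_kH_k$. Then $H$ is $L$-thin.

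A neighborhood $V$ of $y$ contains the preimage of a neighborhood $V_k$ of some $y_k$. Working downward, for $j<k$ choose a neighborhood $V_j$ of $y_j$ and a finite $J_j\subseteq H_j$ such that $V_j\cap s_j^{-1}F_{J_j}$ is contained in the image of $V_{j+1}$. Put $J=\bigcup_{j<k}J_j$. Lifting a point does not change its value in $S$. So each point of $V_0\cap s^{-1}F_J$ lifts successively to $V_1,\dots,V_k$. It then lifts to $V$, because $Y\to Y_k$ is onto.
\end{proof}

To finish the proof of Theorem \ref{fails}, suppose $S$ forces that $G$ contains a countable bar. By DC, it forces the existence of a sequence $(i_n)$ such that every $\theta_{i_n}$ holds and the $u_{i_n}$ form a bar. By Lemma \ref{read}, over some cover $\pi:Y\to S$ such a sequence is given by locally constant functions $i_n:Y\to I$. By the same lemma, $\{u_{i_n(y)}\mid n\in\N\}$ is a bar for every $y\in Y$.

Take $y$ and $H$ from Lemma \ref{thin}, with $x=\infty$ and $L=\{1,2,\dots\}$. Fix $n$, and let $i=i_n(y)$. The neighborhood $V$ of $y$ on which $i_n$ equals $i$ forces $\theta_i$. So for some neighborhood $U$ of $\infty$ and some finite $J\subseteq H$,
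\[
U\cap F_J\subseteq\pi(V)\subseteq F_i.
\]
By (P3), $[u_i]\subseteq[H]$. As this holds for every $n$, we get $[H]=\Lambda^\N$. But by thinness we can choose $\beta(0),\beta(1),\dots$ in turn so that no $\bar\beta l$ is among the nodes indexed by $H$. Then $\beta\notin[H]$. This contradiction proves the theorem.

Theorem \ref{fails} also yields outright negations. Given a non-empty condition $X$ and $x\in X$, designate on $S$ the identity and the constants $d(x)$ for $d\in D_X$. The constant map $S\to X$ with value $x$ is then an arrow. So a sentence which none of our conditions $S$ forces is forced by no non-empty condition, and its negation holds in $\M$. In particular:

\begin{corollary}\label{neg}
$\M$ satisfies $\neg{\rm L}_\Lambda$. If $G$ is forced to be a c-bar, then $\M$ satisfies the negation of ``every c-bar in $\Lambda^*$ contains a countable bar.''
\end{corollary}

\section{The four models}

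We have two choices to make. One is whether $G$ should be a c-bar, or a bar which has no effect on c-bars. The other is whether $\Lambda$ is $2$ or $\N$.

\subsection{A generic c-bar}

Let $S=\Lambda^*\cup\{\infty\}$ be the one-point compactification of the discrete set of nodes. Let $I=\Lambda^*$, each node being its own index, and let
\[
F_u=S\setminus\{v\mid v\text{ properly extends }u\}.
\]
Informally, there is at most one exceptional node, and $u$ is in the bar unless that node lies strictly above it.

Each $F_u$ is closed, and (P1) is clear. For (P2), a node $v$ is in $F_u$ whenever $|u|\geq|v|$. For (P3), suppose $\beta\in[u]\setminus[J]$. Neighborhoods of $\infty$ are cofinite, so every long enough initial segment of $\beta$ is in $U\cap F_J$ and not in $F_u$. Call the resulting model $\M^c_\Lambda$.

Let $\delta(u)$ be the locally constant function on $S$ which is 1 at the initial segments of $u$, including $u$, and 0 elsewhere. The statement $\forall v\,\delta(u*v)=\delta(u)$ is true at exactly the points of $F_u$. By Lemma \ref{read} it is forced to be equivalent to $\theta_u$. So $G$ is forced to be a c-bar.

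\subsection{A generic bar of signs}

Let $E=\{0\}\cup\{\pm1/k\mid k\geq1\}\subseteq\R$. Let $S=E^{\Lambda^*}$, with $\infty$ the zero function. Each node $u$ has two indices, $(u,+)$ and $(u,-)$, with
\[
F_{(u,+)}=\{s\mid s(u)\geq0\},\qquad F_{(u,-)}=\{s\mid s(u)\leq0\}.
\]
So a real number sits at each node, and the node is in $G$ when that number is $\geq0$ or is $\leq0$. (Compare Kawai's derivation of LLPO from non-monotone $\Pi^0_1$ bar induction \cite{K}.)

Conditions (P1) and (P2) are trivial. If neither index of $u$ is in $J$, then $s(u)$ takes both positive and negative values on $U\cap F_J$. This gives (P3). Call the resulting model $\M^\pm_\Lambda$.

\begin{theorem}\label{pi}
In $\M^\pm_\Lambda$, every monotone $\Pi^0_1$ bar in $\N^*$ contains a countable bar. In particular, every c-bar in $\N^*$ does.
\end{theorem}

\begin{proof}
First, for every cover $Y\to X$, each compact subset of $X$ is the image of a compact subset of $Y$. For a basic cover, this is because $X$ is the union of the two closed sets $X_{\{(\nil,+)\}}$ and $X_{\{(\nil,-)\}}$. For a sum, a compact set meets only finitely many pieces. For a tower, lift the set one stage at a time, and take the limit of the resulting compact sets.

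Now let $X$ force that $B$ is a monotone $\Pi^0_1$ bar. We may assume that the sequence defining $B$ is continuous. Let $C_u$ be the closed set of points at which $u\in B$ is true. An arrow into $X$ forces $u\in B$ iff its image lies in $C_u$. In particular $C_u\Vdash u\in B$, and so $C_u\subseteq C_{u*n}$ by monotonicity.

We claim that for all $x\in X$ and $\alpha\in\N^\N$, $x$ is interior to some $C_{\bar\alpha n}$. If not, choose $x_n\to x$ with $x_n\notin C_{\bar\alpha n}$. Since $X\Vdash\exists n\,\bar\alpha n\in B$, some cover of $X$ is a union of open sets $V_n$ mapping into $C_{\bar\alpha n}$. The compact set $\{x\}\cup\{x_n\mid n\in\N\}$ is the image of a compact set, which lies in some $V_0\cup\dots\cup V_N$. Hence $x_N\in C_{\bar\alpha N}$, a contradiction.

Write the interior of $C_u$ as a union of clopen sets $O_{u,j}$, $j\in\N$. These give a continuous name for a decidable relation $R(u,j)$, true exactly on $O_{u,j}$. Then $X$ forces that $B'=\{u\mid\exists j\,R(u,j)\}$ is a subset of $B$. By the claim and Lemma \ref{read}, $X$ forces that $B'$ is a bar. Being inhabited and $\Sigma^0_1$, $B'$ is countable.
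\end{proof}

\subsection{The fan theorem}

When $\Lambda=\N$, we allowed a compact set of questions to be asked at once. Here is the reason.

\begin{theorem}\label{fan}
For every pattern with $\Lambda=\N$, $\M$ satisfies FAN.
\end{theorem}

Recall that in this case $K=2^\N$.

\begin{lemma}\label{lift}
Let $\pi:Y\to W$ be a cover and $g:X\times K\to W$ an arrow. Then there are a cover $\sigma:X'\to X$ and an arrow $h:X'\times K\to Y$ with $\pi\circ h=g\circ(\sigma\times{\rm id})$.
\end{lemma}

\begin{proof}
Use induction on $\pi$. Any continuous $h$ satisfying the equation is automatically an arrow.

Suppose $\pi$ is the basic cover given by $d$ and $a$. Since $g$ is an arrow, there is an $e\in D_X$ with $d(g(x,k))=e(x)$ for all $x,k$. Identify $K$ with $K\times K$, and let $b(x,(k,k'))=a(g(x,k),k')$. Let $\sigma$ be the basic cover given by $e$ and $b$. Then $g$ maps $X_J\times K$ into $W_J$ for each $J$, and this defines $h$.

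Suppose $\pi$ is a sum over the partition $(W_n)$. Let $\nu(x,k)$ be the $n$ with $g(x,k)\in W_n$. Since $K$ is compact, $x\mapsto\nu(x,\cdot)$ is locally constant. By rule 2 we may assume it is constant. Then $K$ splits into finitely many non-empty clopen sets $K_j$, each $g(X\times K_j)$ lying in a single $W_n$. Each $K_j$ is homeomorphic to $K$. Apply the inductive hypothesis to the $K_j$'s in turn, each time replacing $X$ by the cover just obtained. Over the last cover we have a lift on every $K_j$, and $h$ is their union.

For a tower $(Y_k)$, repeated use of the inductive hypothesis gives a tower of covers $(X_k)$ over $X$ and compatible arrows $X_k\times K\to Y_k$. Take limits.
\end{proof}

To prove Theorem \ref{fan}, let $X$ force that $B\subseteq2^*$ is a bar. The projection $X\times K\to K$ is a continuous name $\kappa$ for a binary sequence. So some cover $Y$ of $X\times K$ is partitioned into clopen sets $V_n$ forcing $\bar\kappa n\in B$. Apply Lemma \ref{lift} with $g$ the identity, to get $X'$ and $h$. By compactness, each point of $X'$ has an open neighborhood $U$ such that $h(U\times K)\subseteq V_0\cup\dots\cup V_m$ for some $m$. Thus
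\[
U\times K\Vdash\exists n\leq m\ \bar\kappa n\in B.
\]
Let $f:Z\to U$ be an arrow, and let $\alpha$ name a binary sequence over $Z$. We may assume $\alpha$ is continuous. Then $(f,\alpha):Z\to U\times K$ is an arrow along which $\kappa$ restricts to $\alpha$. So $Z\Vdash\exists n\leq m\ \bar\alpha n\in B$. Therefore $U$ forces that $B$ is uniform. Hence so does $X'$, and so does $X$, which proves the theorem.

\section{Application: Brouwer's axioms}

\subsection{Continuous choice and bar induction}

The next proposition translates the results above into the traditional principles. It is essentially folklore (compare \cite{HK,K,TvD}). By PC-N we mean the principle that $\forall\alpha\,\exists n\,\phi(\alpha,n)$ implies the existence of a pointwise continuous choice function.

\begin{proposition}\label{translate}
The following are provable in IZF + DC.
\begin{enumerate}
\item C-N, PC-N, and WC-N + ${\rm L}_\N$ are equivalent.
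\item Under \BID, \BIM\ is equivalent to ${\rm L}_\N$, and c-BI is equivalent to ${\rm L}_\N$ for c-bars.
\item Every uniform bar in $2^*$ contains a countable bar.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly C-N implies PC-N, which implies WC-N. Assume PC-N, and let $B$ be a bar. Take a continuous $\Phi$ with $\bar\alpha(\Phi(\alpha))\in B$ for all $\alpha$. By continuity, each of these nodes already arises from an eventually zero $\alpha$. So they form a countable bar.

Conversely, assume WC-N, L$_\N$, and $\forall\alpha\,\exists n\,\phi(\alpha,n)$. Then the set $\{u\mid\exists n\,\forall\alpha\in[u]\,\phi(\alpha,n)\}$ is a bar. Take a countable bar $(v_k)$ inside it, and choose a witness $n_k$ for each $v_k$. Given $u$, find its shortest initial segment $w$ which extends some $v_k$ with $k\leq|w|$. Put $\gamma(u)=n_k+1$ for the least such $k$, and put $\gamma(u)=0$ if there is no such $w$. This $\gamma$ is the required neighborhood function.

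(2) A monotone bar which contains a countable bar $(v_k)$ also contains the decidable bar $\{u\mid u\text{ extends some }v_k\text{ with }k\leq|u|\}$. So \BID\ applies to it. Conversely, given a bar $B$, let $Q(u)$ say that some countable subset of $B$ meets every sequence in $[u]$. This holds on the closure of $B$ under extension, and is inductive by countable choice. Bar induction for that closure gives $Q(\nil)$. Since c-bars are monotone, both equivalences follow.

(3) If $m$ is the bound, choose an initial segment in the bar for each node of length $m$.
\end{proof}

\begin{theorem}\label{main}
The models $\M^c_2$, $\M^c_\N$, $\M^\pm_2$ and $\M^\pm_\N$ satisfy IZF + DC + MP + WC + \BID, and the negations of C-N, \BIM\ and ${\rm L}_\N$. Moreover:
\begin{enumerate}
\item $\M^c_2$ satisfies the negation of c-FAN;
\item $\M^c_\N$ satisfies FAN and the negation of c-BI;
\item $\M^\pm_2$ satisfies c-BI and the negation of FAN;
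\item $\M^\pm_\N$ satisfies both FAN and c-BI.
\end{enumerate}
\end{theorem}

\begin{proof}
The base theory holds by Theorem \ref{holds}. FAN holds in (2) and (4) by Theorem \ref{fan}. In (3) and (4), c-BI holds by Theorem \ref{pi} and Proposition \ref{translate}(2).

The negations in (1), (2) and (3) follow from Corollary \ref{neg} and Proposition \ref{translate}(2,3), since $G$ is a c-bar in the first two models. In the same way \BIM\ is false in $\M^\pm_\N$. It is false in the other three models because it implies FAN and c-BI. By Proposition \ref{translate}, L$_\N$ and C-N are then false in all four.
\end{proof}

Kawai's conjecture \cite[\S8]{K}, in full, is that all the implications in
\[
\BIM\Rightarrow\text{c-BI}\Rightarrow\BID
\qquad\text{and}\qquad
\text{BC-N}\Rightarrow\text{C-N}\Rightarrow\text{PC-N}\Rightarrow\text{WC-N}
\]
are strict. Here BC-N is equivalent to C-N + \BID, and C-N is known not to imply \BID\ \cite[\S9]{KV}. The remaining four implications are now decided.

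\begin{corollary}
Over IZF + DC, PC-N is equivalent to C-N. On the other hand, WC-N does not imply PC-N, \BID\ does not imply c-BI, and c-BI does not imply \BIM. These three non-implications hold even over ${\sf W}$ + FAN.
\end{corollary}

Our generic bars are arithmetical in a sequence parameter. So the same non-implications hold for the corresponding schemata in the language of analysis or of finite types.

\subsection{Uniform continuity and anti-Specker}

\begin{corollary}\label{uct}
In $\M^c_2$ the decidable fan theorem holds, and every function from a complete metric space to a metric space is pointwise continuous. Yet it is false there that every function from $[0,1]$ to $\R$ is bounded, and hence false that every such function is uniformly continuous. The anti-Specker property of $[0,1]$ is false too.
\end{corollary}

\begin{proof}
The decidable fan theorem follows from \BID. For the continuity of $f$ at $p$, fix $\epsilon>0$. For every $z$, the distance from $f(z)$ to $f(p)$ is less than $\epsilon$ or is positive. By WC one of these alternatives holds throughout a neighborhood of $p$, and it must be the first.

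For the rest we use three theorems of Bishop-style mathematics. If every pointwise continuous function from $[0,1]$ to $\R$ is bounded, then every pointwise continuous real function on a compact metric space is uniformly continuous \cite{BD}. The uniform continuity of all pointwise continuous functions from $2^\N$ to $\N$ is equivalent to c-FAN \cite{Be}. Finally, c-FAN is equivalent to the anti-Specker property: a sequence of reals eventually bounded away from each point of $[0,1]$ is eventually bounded away from $[0,1]$ \cite{BB}. Now apply Theorem \ref{main}(1).
\end{proof}

Lubarsky \cite{L} distinguishes between models in which a principle has a specific counter-example and models in which it fails only for lack of uniformity. Corollary \ref{uct} exhibits no single function which is not bounded. Under \BID\ there cannot be one.

\begin{proposition}\label{notnot}
Under \BID, every pointwise continuous $f:2^\N\to\N$ is not not bounded. With DC, the same follows for $f:[0,1]\to\R$.
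\end{proposition}

\begin{proof}
List the eventually zero binary sequences as $(\beta_j)$. We define when $t\in\N^*$ is {\bf live}, along with a binary node $w_t$ of length $|t|$. The empty node is live, with $w_{\nil}=\nil$. The node $t*j$ is live if $t$ is live, $\beta_j\in[w_t]$, and $f(\beta_j)>|t|$. In that case $w_{t*j}=\bar\beta_j(|t|+1)$.

The nodes which are not live form a decidable bar. Indeed, given $\alpha$, let $\beta$ follow the nodes $w_{\bar\alpha k}$ as long as they are defined, and continue with zeros if they cease to be. If $f$ is constant on $[\bar\beta m]$ and $k\geq\max(m,f(\beta))$, then $\bar\alpha(k+1)$ is not live.

Let $Q(t)$ say that if $t$ is live then $f$ is not not bounded on $[w_t]$. Suppose $t$ is live and $Q(t*j)$ holds for all $j$. If $f$ were not bounded on $[w_t*e]$, where $e<2$, then no $\beta_j$ in that set could have $f(\beta_j)>|t|$. By continuity $|t|$ would be a bound there, a contradiction. So $Q$ is inductive, and $Q(\nil)$ follows.

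For $f:[0,1]\to\R$, let $g$ be the composite of $|f|$ with $\beta\mapsto\sum_k\beta(k)2^{-k-1}$. Choose integers $b_j$ with $|b_j-g(\beta_j)|<1$. Repeat the argument for $g$, using $b_j$ in the definition of live, and local boundedness in place of local constancy. A bound for $g$ is a bound for $|f|$, since the dyadic rationals are dense.
\end{proof}

\subsection{BD and Lindel\"of's theorem}

A set $A\subseteq\N$ is {\bf pseudo-bounded} if every sequence $\alpha$ through $A$ satisfies $\alpha(k)<k$ for all large $k$. BD says that inhabited pseudo-bounded sets are bounded, and BD-$\N$ is its restriction to countable sets.

\begin{corollary}
Over IZF + DC, BD + MP does not imply ${\rm L}_\N$ or ${\rm L}_2$. Conversely, ${\rm L}_\N+{\rm L}_2$ does not imply BD-$\N$.
\end{corollary}

\begin{proof}
For the first assertion it suffices to derive BD from WC. Let $A$ be inhabited and pseudo-bounded. Then $A^\N$ is a complete subspace of $\N^\N$. Apply WC to the formula $\forall k\geq n\ \alpha(k)<k$ at a constant sequence. This gives $m$ and $n$ such that $n$ works for all sequences through $A$ agreeing with the constant one below $m$. Any member of $A$ can be put in position $\max(m,n)$, so that number bounds $A$.

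For the converse we use Lubarsky's topological model of IZF + DC + $\neg$BD-$\N$ \cite[Theorem 2.1]{L}. Its space $T$ consists of the bounded sequences of natural numbers. A basic open set fixes an initial segment, and bounds the later terms by a non-decreasing unbounded function. These sets are closed in the product topology, which $T$ refines, so they are clopen. Their traces on $\{0,\dots,m\}^\N$ depend on finitely many coordinates, so for each $m$ there are only countably many traces. Hence every open subset of $T$ is a countable union of clopen sets.

Given a term $B$ for a set of nodes, write the truth value of $u\in B$ as such a union $\bigcup_jO_{u,j}$. The $O_{u,j}$ are the truth values of a decidable relation whose projection is $B$. So in that model every inhabited set of nodes is countable, and L$_\N$ and L$_2$ hold.
\end{proof}

The other two principles listed in \cite{L} also hold in our four models. Weak Markov's Principle follows from MP. The version of Baire's Theorem in \cite{IS} follows from WC-N, as is shown there.

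\section{Questions}

Proposition \ref{notnot} uses bar induction. Suppose we keep only the decidable fan theorem. Is it then consistent with WC-N and DC that some particular function on $[0,1]$ is not bounded?

Theorem \ref{holds} holds for every pattern, which suggests that WC-N has very few consequences of the ``pointwise implies uniform'' kind. Is BD-$\N$ essentially the only one? To be precise, consider the sentences
\[
\forall\xi\,(\forall\alpha\,\exists n\,P(\xi,\alpha,n)\to\exists m\,Q(\xi,m)),
\]
with $P$ and $Q$ both $\Pi^0_1$. For these, is IZF + DC + WC-N conservative over IZF + DC + BD-$\N$ + $\neg$LPO?

Our models lie between WC-N and C-N. Above C-N is continuous choice for sequences, which gives a continuous choice function whenever $\forall\alpha\,\exists\beta\,\phi(\alpha,\beta)$. Can covers like ours separate that principle from C-N over $\sf W$?

\begin{thebibliography}{99}
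\bibitem{Be} Josef Berger, ``The logical strength of the uniform continuity theorem,'' in {\bf Logical Approaches to Computational Barriers}, Lecture Notes in Computer Science, v. 3988, Springer, 2006, p. 35--39
\bibitem{BB} Josef Berger and Douglas Bridges, ``A fan-theoretic equivalent of the antithesis of Specker's theorem,'' {\bf Indagationes Mathematicae}, v. 18 (2007), p. 195--202
\bibitem{BS} Bhargav Bhatt and Peter Scholze, ``The pro-\'etale topology for schemes,'' {\bf Ast\'erisque}, v. 369 (2015), p. 99--201
\bibitem{BD} Douglas Bridges and Hannes Diener, ``The pseudocompactness of $[0,1]$ is equivalent to the uniform continuity theorem,'' {\bf Journal of Symbolic Logic}, v. 72 (2007), p. 1379--1384
\bibitem{Br} L.E.J. Brouwer, ``\"Uber Definitionsbereiche von Funktionen,'' {\bf Mathematische Annalen}, v. 97 (1927), p. 60--75
\bibitem{F80} Michael Fourman, ``Sheaf models for set theory,'' {\bf Journal of Pure and Applied Algebra}, v. 19 (1980), p. 91--101
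\bibitem{F84} Michael Fourman, ``Continuous truth I: Non-constructive objects,'' in {\bf Logic Colloquium '82}, North-Holland, 1984, p. 161--180
\bibitem{FH} Michael Fourman and Martin Hyland, ``Sheaf models for analysis,'' in {\bf Applications of Sheaves}, Lecture Notes in Mathematics, v. 753, Springer, 1979, p. 280--301
\bibitem{G} Fred Galvin, ``Indeterminacy of point-open games,'' {\bf Bulletin de l'Acad\'emie Polonaise des Sciences}, v. 26 (1978), p. 445--449
\bibitem{HM} Gerrit van der Hoeven and Ieke Moerdijk, ``Sheaf models for choice sequences,'' {\bf Annals of Pure and Applied Logic}, v. 27 (1984), p. 63--107
\bibitem{HK} William Howard and Georg Kreisel, ``Transfinite induction and bar induction of types zero and one, and the role of continuity in intuitionistic analysis,'' {\bf Journal of Symbolic Logic}, v. 31 (1966), p. 325--358
\bibitem{I91} Hajime Ishihara, ``Continuity and nondiscontinuity in constructive mathematics,'' {\bf Journal of Symbolic Logic}, v. 56 (1991), p. 1349--1354
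\bibitem{I92} Hajime Ishihara, ``Continuity properties in constructive mathematics,'' {\bf Journal of Symbolic Logic}, v. 57 (1992), p. 557--565
\bibitem{I93} Hajime Ishihara, ``Markov's principle, Church's thesis and Lindel\"of's theorem,'' {\bf Indagationes Mathematicae}, v. 4 (1993), p. 321--325
\bibitem{IS} Hajime Ishihara and Peter Schuster, ``A continuity principle, a version of Baire's theorem and a boundedness principle,'' {\bf Journal of Symbolic Logic}, v. 73 (2008), p. 1354--1360
\bibitem{K} Tatsuji Kawai, ``Principles of bar induction and continuity on Baire space,'' arXiv:1808.04082, 2018
\bibitem{KV} Stephen Kleene and Richard Vesley, {\bf The Foundations of Intuitionistic Mathematics}, North-Holland, 1965
\bibitem{Kr} M.D. Krol', ``Various forms of the continuity principle,'' {\bf Soviet Mathematics Doklady}, v. 28 (1983)
\bibitem{L} Robert Lubarsky, ``On the failure of BD-$\N$ and BD, and an application to the anti-Specker property,'' {\bf Journal of Symbolic Logic}, v. 78 (2013), p. 39--56; arXiv:1510.00990
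\bibitem{LD} Robert Lubarsky and Hannes Diener, ``Separating the fan theorem and its weakenings,'' {\bf Journal of Symbolic Logic}, v. 79 (2014), p. 792--813; arXiv:1510.02141
\bibitem{MM} Saunders Mac Lane and Ieke Moerdijk, {\bf Sheaves in Geometry and Logic}, Springer, 1992
\bibitem{S} Andre Scedrov, ``Independence of the fan theorem in the presence of continuity principles,'' in {\bf The L.E.J. Brouwer Centenary Symposium}, North-Holland, 1982, p. 435--442
\bibitem{TvD} Anne Troelstra and Dirk van Dalen, {\bf Constructivism in Mathematics}, v. 1, North-Holland, 1988
\end{thebibliography}

\end{document}
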